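\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{pg}[thm]{}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tTor}{\widehat{\operatorname{Tor}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Lt}[1]{\otimes^{\mathbf L}_{#1}}
\newcommand{\cten}{\mathbin{\widehat{\otimes}}_k}
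\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\Phat}{\widehat P}

\begin{document}

\title{Auslander's condition via Lefschetz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Auslander's condition on vanishing of cohomology fails for large and familiar classes of local rings. The obstruction is a Lefschetz number: we intersect the diagonal of a finite dimensional algebra with the graph of an endomorphism of trace zero, and we transfer the result to local rings through Koszul complexes.

Over a field that is not algebraic over a finite field, a product of two Cohen--Macaulay Golod rings satisfies the condition only if one factor is a hypersurface. Thus it fails for quotient singularities and for Stanley--Reisner rings. In characteristic zero, the square of a Cohen--Macaulay algebra defined by forms of one degree satisfies the condition if and only if the algebra is a complete intersection. We also show that a tensor product of AB rings need not be AB, which answers a question of Huneke and Jorgensen.
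\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative noetherian local ring. It satisfies the \emph{Auslander Condition} if for each finitely generated $R$-module $M$ there is an integer $b$ with the following property: if $X$ is finitely generated and $\Ext^i_R(M,X)=0$ for $i\gg0$, then $\Ext^i_R(M,X)=0$ for all $i>b$. This paper is concerned with a basic question: Which rings satisfy this condition?

Auslander conjectured that all Artin algebras do, and rings that do also satisfy the Auslander--Reiten Conjecture \cite{CH10}. The condition holds for complete intersections and for Golod rings. Jorgensen and \c Sega \cite{JS} found the first rings for which it fails. Their rings are made for the purpose, and a scalar of infinite multiplicative order appears in the defining equations.

Later work has studied the behavior of the condition under change of rings. Christensen and Sather-Wagstaff \cite{CSW} used Koszul complexes to prove that it ascends to the completion of an excellent henselian Cohen--Macaulay ring, and Christensen and Holm \cite{CH12} treated Cohen--Macaulay rings in general. Huneke and Jorgensen \cite{HJ} asked whether Gorenstein rings that satisfy it uniformly, the \emph{AB rings}, are closed under localization and under tensor products. Lyle and Nasseh \cite{LN} recently gave a negative answer for localization.

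We show that the condition fails for products of the most common singularities. The mechanism is simple. Let $T$ be a finite dimensional local algebra over a field $k$, and let $\sigma$ be an endomorphism of $T$. The diagonal $\Delta$ and the graph $\Gamma$ of $\sigma$ are cyclic modules over $T\otimes_kT$. If no product of eigenvalues of $\sigma$ on the maximal ideal is a root of unity, then they meet transversally, however singular $T$ may be. That is, the diagram
\[
\xymatrix{T\otimes_kT\ar[r]\ar[d]&\Gamma\ar[d]\\ \Delta\ar[r]&k}
\]
is a derived pushout. Now embed $\Gamma$ in $\Hom_k(T,T)$ and apply $\Delta\otimes-$. The induced map out of $k$ is given by the trace of $\sigma$. When the trace is zero, a homology class appears, and by taking cosyzygies one can move it to any degree. Thus the scalars sit in the modules and not in the ring.

To reach local rings we follow \cite{CSW} and replace a ring by a Koszul complex. Then $T$ is graded, the trace becomes a Lefschetz number, and $T$ need only be a retract, up to homotopy, of the Koszul complexes involved. In the statements below, local $k$-algebras have residue field $k$. The first result is contained in (\ref{thm:product}) and (\ref{cor:product}).

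\begin{thmA}
Let $k$ be a field that is not algebraic over a finite field, and let $R$ and $S$ be complete Cohen--Macaulay local $k$-algebras. Assume that each of them is Golod, or defined by monomials, or defined by the minors of a fixed size of a generic matrix. If neither is a complete intersection, then $R\cten S$ does not satisfy the Auslander Condition.

If both rings are Golod, then $R\cten S$ satisfies the Auslander Condition if and only if one of them is a hypersurface.
\end{thmA}

For example, the condition fails for $\mathbb Q[x,y,u,v]/((x,y)^2+(u,v)^2)$, for the Stanley--Reisner ring of the graph $K_{3,3}$, and for a quotient of $\mathbb C^4$ by a group of order $9$; see (\ref{exa:small}) and (\ref{exa:natural}). The next result, contained in (\ref{thm:AB}), answers the question on tensor products.

\begin{thmB}
Over every field $k$ that is not algebraic over a finite field there is an artinian AB algebra $R$ such that $R\otimes_kR$ is not AB.
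\end{thmB}

Every graded algebra has endomorphisms given by scaling, and their traces are the values of the Hilbert series. This leads to a numerical obstruction, which is part of (\ref{thm:hilb}).

\begin{thmC}
Let $R$ be a positively graded Cohen--Macaulay algebra over a field $k$ of characteristic zero. If $R\otimes_kR$ satisfies the Auslander Condition at the irrelevant maximal ideal, then every zero of the Hilbert series of $R$ is a root of unity.
\end{thmC}

This is a severe restriction. For instance, it forces a domain to be Gorenstein; see (\ref{cor:domain}). For wide classes of rings the method yields a characterization of complete intersections; see (\ref{thm:ci}).

\begin{thmD}
Let $k$ be a field of characteristic zero and $R$ a complete Cohen--Macaulay local $k$-algebra. Assume that $R$ is defined by forms of one degree, or that its Koszul complex is formal. The ring $R\cten R$ satisfies the Auslander Condition if and only if $R$ is a complete intersection.
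\end{thmD}

Some ingredients have known precedents. Twisting by a scalar of infinite order is the device behind \cite{JS}. The transversality of $\Delta$ and $\Gamma$ is a form of the standard fact that twisted Hochschild homology is concentrated where the twist has eigenvalue $1$; cf.~\cite{HK}. Koszul complexes with trivial multiplication are used in \cite{AINS} to study vanishing of Tor, and nontrivial vanishing over products is studied in \cite{JM}. What is new here is the role of the Lefschetz number and its consequences. We do not settle the Auslander--Reiten Conjecture, which is false for noncommutative algebras \cite{OAI} and remains open for commutative rings. Other limits of the method are recorded in (\ref{rmk:open}).

Section~\ref{sec:background} collects background material. The basic construction is carried out in Section~\ref{sec:graphs} and transferred to local rings in Section~\ref{sec:descent}. Theorems A and B are proved in Section~\ref{sec:products}, and Theorems C and D in Section~\ref{sec:squares}.

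\section{Vanishing conditions and Koszul complexes}
\label{sec:background}

Throughout, $k$ is a field, and unadorned tensor products are over $k$. Local rings are commutative and noetherian.

\begin{pg}\textbf{DG algebras and modules.}\label{dg}
Complexes are graded homologically, $\Sigma$ is the shift, and $\sup M=\sup\{i\mid \HH_i(M)\neq0\}$. Differential graded (DG) algebras are associative and non-negatively graded. A graded algebra is regarded as a DG algebra with zero differential, and a ring as one concentrated in degree $0$. Two DG algebras are \emph{quasiisomorphic} if they are linked by a chain of quasiisomorphisms of DG algebras. Restriction along such a morphism is an equivalence of derived categories that preserves homology and derived tensor products. Over a graded commutative DG algebra we identify left and right modules.
\end{pg}

\begin{pg}\textbf{Auslander Conditions.}\label{AC}
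The Auslander Condition is defined in the introduction. If the bound $b$ can be chosen independently of $M$, then the ring satisfies the \emph{Uniform Auslander Condition}. An \emph{AB ring} is a Gorenstein local ring that satisfies the uniform condition.

The uniform condition holds for complete intersections and for Golod rings; see \cite[\S1]{JS} and \cite[app.~A]{CH10}. It also holds for artinian Gorenstein local rings in which the cube of the maximal ideal is zero \cite[\S3]{HJ}. It descends from the completion, by faithful flatness. Finally, it passes from a local ring $S$ to $S/(f)$ when $f$ is a regular element. Indeed, if the last non-zero Ext of two $S/(f)$-modules is in degree $i$, then the change of rings sequence shows that their last non-zero Ext over $S$ is in degree $i+1$.
\end{pg}

\begin{pg}\textbf{Koszul complexes.}\label{koszul}
For a list $\ba$ of elements in a ring $P$, the Koszul complex $K^P(\ba)$ is a graded commutative DG algebra. Let $Q=k[[x_1,\dots,x_m]]$, with maximal ideal $\n$, and let $R=Q/I$ with $I\subseteq\n^2$. Set $K^R=K^R(x_1,\dots,x_m)$. If $X\to R$ is a graded commutative DG algebra resolution by free $Q$-modules, then there are quasiisomorphisms of DG $k$-algebras
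\[
K^R\longleftarrow K^Q\otimes_QX\longrightarrow k\otimes_QX .
\]
In particular, $\HH(K^R)=\Tor^Q(k,R)$ and $\HH_1(K^R)=I/\n I$.

The Koszul complex $K^R$ is \emph{formal} if it is quasiisomorphic, as a DG $k$-algebra, to its homology. This is so when the minimal $Q$-free resolution of $R$ can be taken for $X$. If $R$ is Golod, then $K^R$ is quasiisomorphic to the trivial extension $k\ltimes\HH_{\geq1}(K^R)$; see \cite[thm.~2.3]{Av86}. If $R$ has projective dimension $2$ over $Q$ and is not a complete intersection, then it is Golod; see \cite[prop.~5.3.4]{Av98}.
\end{pg}

\begin{pg}\textbf{Transversal ideals.}\label{transversal}
Let $I,J\subseteq\n^2$ be ideals in $Q$. We call them \emph{transversal} if $Q/I$ and $Q/J$ are Cohen--Macaulay and $\hgt(I+J)=\hgt I+\hgt J$. In this case $\Tor^Q_i(Q/I,Q/J)=0$ for $i>0$, and $Q/(I+J)$ is Cohen--Macaulay; see \cite[ch.~V]{Se}. The tensor product over $Q$ of DG algebra resolutions of $Q/I$ and $Q/J$ is then a resolution of $Q/(I+J)$. Hence (\ref{koszul}) shows that $K^{Q/(I+J)}$ is quasiisomorphic to $K^{Q/I}\otimes K^{Q/J}$.

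If $R$ and $S$ are complete Cohen--Macaulay local $k$-algebras, then $R\cten S$ has the form $Q/(I+J)$, with transversal ideals in disjoint sets of variables. Its Koszul complex is quasiisomorphic to $K^R\otimes K^S$.
\end{pg}

\section{Graphs and Lefschetz numbers}
\label{sec:graphs}

In this section $T=\bigoplus_{i\ge0}T_i$ is a finite dimensional graded commutative $k$-algebra of the form $k\oplus\ft$, where $\ft$ is a nilpotent graded ideal. We call such an algebra \emph{finite local}. Endomorphisms are $k$-algebra maps of degree $0$; they preserve $\ft$.

\begin{dfn}\label{dfn:lef}
The \emph{Lefschetz number} of an endomorphism $\sigma$ of $T$ is
\[
\Lambda(\sigma)=\sum_i(-1)^i\tr(\sigma|T_i).
\]
We call $\sigma$ \emph{non-resonant} if no product of one or more eigenvalues of $\sigma|\ft$ is a root of unity. Here eigenvalues are taken in an algebraic closure of $k$, and repetitions are allowed.
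\end{dfn}

For the rest of the section, fix $\sigma$ and set $C=T\otimes T$. Let $\Delta$ and $\Gamma$ denote $T$ with the $C$-module structures
\[
(a\otimes b)m=abm\quad\text{on }\Delta\qquad\text{and}\qquad(a\otimes b)m=a\sigma(b)m\quad\text{on }\Gamma .
\]

\begin{prp}\label{prp:transversal}
If $\sigma$ is non-resonant, then $\Delta\Lt{C}\Gamma$ is quasiisomorphic to $k$, and its homology is spanned by the class of $1\otimes1$.
\end{prp}

\begin{proof}
Resolve $\Delta$ by the normalized bar construction. Then $\Delta\Lt C\Gamma$ is the complex $Y=\bigoplus_{n\ge0}T\otimes(\Sigma\ft)^{\otimes n}$ with differential
\begin{align*}
\partial(a_0[a_1|\cdots|a_n])={}&\pm a_0\sigma(a_1)[a_2|\cdots|a_n]+\sum_{i=1}^{n-1}\pm a_0[a_1|\cdots|a_ia_{i+1}|\cdots|a_n]\\
&\pm a_na_0[a_1|\cdots|a_{n-1}].
\end{align*}
The signs depend only on $n$, the position, and the degrees of the entries.

Filter $Y$ by the number of tensor factors that lie in $\ft$. That is, let $Y^p$ be spanned by the elements $1[a_1|\cdots|a_n]$ with $n\le p$ and the elements $a_0[a_1|\cdots|a_n]$ with $a_0\in\ft$ and $n\le p-1$. These are subcomplexes that exhaust $Y$, and $Y^0=k$. For $p\ge1$ the quotient $Y^p/Y^{p-1}$ consists of two copies of $\ft^{\otimes p}$ and the map
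\[
1[a_1|\cdots|a_p]\longmapsto\pm\sigma(a_1)[a_2|\cdots|a_p]\pm a_p[a_1|\cdots|a_{p-1}].
\]
The second term is an isomorphism. After composing with its inverse, the map becomes $1+\tau$, where
\[
\tau(a_1\otimes\cdots\otimes a_p)=\pm a_2\otimes\cdots\otimes a_p\otimes\sigma(a_1).
\]
The map $\tau^p$ is $\sigma^{\otimes p}$ up to a sign that depends only on the degrees of the factors. Hence $\tau^{2p}=(\sigma^2)^{\otimes p}$. This map does not have the eigenvalue $1$, as $\sigma$ is non-resonant. It follows that $1+\tau$ is invertible. Thus $Y^p/Y^{p-1}$ is exact for each $p\geq1$, and $Y^0\to Y$ is a quasiisomorphism.
\end{proof}

\begin{pg}\textbf{Coinduced modules.}\label{coind}
Call a finite dimensional graded $C$-module \emph{admissible} if it is free over $T\otimes1$ with a basis in degrees $\le0$. For example, $\Gamma$ is admissible. For an admissible module $L$ set $E(L)=\Hom_k(T,L)$, with
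\[
((a\otimes b)f)(y)=(-1)^{|b||f|}(a\otimes1)f(by).
\]
The formula $\iota(m)(y)=(-1)^{|y||m|}(1\otimes y)m$ defines a $C$-linear map $\iota\colon L\to E(L)$. Evaluation at $1$ is a left inverse that is linear over $T\otimes1$. Over that algebra, $\Coker\iota$ is therefore isomorphic to $\Hom_k(\ft,L)$. Since $\Hom_k(\ft,k)$ lies in degrees $\le0$, the module $\Coker\iota$ is admissible.

Set $T^\vee=\Hom_k(T,k)$. The $C$-module $E(L)\cong L\otimes T^\vee$ is a direct sum of modules $\Sigma^j(T\otimes T^\vee)$ with $j\le0$. The module $T\otimes T^\vee$ is induced from $1\otimes T$, and $\Delta$ is free of rank $1$ over $1\otimes T$. So there are isomorphisms in the derived category
\[
\Delta\Lt C(T\otimes T^\vee)\simeq\Delta\otimes_C(T\otimes T^\vee)\cong T^\vee,
\]
where the second one maps $1\otimes(a\otimes f)$ to $af$. In particular, $\sup(\Delta\Lt CE(L))\le0$.
\end{pg}

The next lemma is the point at which the Lefschetz number enters.

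\begin{lem}\label{lem:trace}
The map $\Delta\otimes_C\iota\colon\Delta\otimes_C\Gamma\to T^\vee$ sends $1\otimes1$ to $\Lambda(\sigma)\varepsilon$, where $\varepsilon\colon T\to k$ is the augmentation.
\end{lem}

\begin{proof}
Let $\{e_i\}$ be a homogeneous basis for $T$ and $\{e_i^*\}$ the dual basis. In $E(\Gamma)=T\otimes T^\vee$ one has $\iota(1)=\sigma=\sum_i\sigma(e_i)\otimes e_i^*$. The image of $1\otimes1$ is thus the functional $\sum_i\sigma(e_i)e_i^*$. Its value at a homogeneous element $y$ is
\[
\sum_i(-1)^{|e_i|}e_i^*(\sigma(e_i)y).
\]
For $y=1$ this is $\Lambda(\sigma)$. It is zero if $y$ has positive degree. If $y\in\ft$ has degree $0$, then the map $x\mapsto\sigma(x)y$ sends $\ft^j$ into $\ft^{j+1}$ for all $j\geq 0$. It is therefore nilpotent on each $T_i$, and again the sum is zero.
\end{proof}

\begin{thm}\label{thm:basic}
Assume that $\sigma$ is non-resonant and $\Lambda(\sigma)=0$. Set $N_0=\Gamma$ and $N_{n+1}=\Coker(\iota\colon N_n\to E(N_n))$. Each module $N_n$ is admissible, and one has
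\[
\sup(\Delta\Lt CN_n)=n\qquad\text{and}\qquad\HH_n(\Delta\Lt CN_n)\cong k .
\]
\end{thm}

\begin{proof}
Admissibility follows from (\ref{coind}), and the case $n=0$ is (\ref{prp:transversal}). Apply $\Delta\Lt C-$ to the exact sequence $0\to N_n\to E(N_n)\to N_{n+1}\to0$. The middle term has no homology in positive degrees, so there are isomorphisms
\[
\HH_{i+1}(\Delta\Lt CN_{n+1})\cong\HH_i(\Delta\Lt CN_n)\qquad\text{for }i\ge1 .
\]
Moreover, $\HH_1(\Delta\Lt CN_1)$ is the kernel of $\HH_0(\Delta\Lt C\Gamma)\to\HH_0(\Delta\Lt CE(\Gamma))$. By (\ref{prp:transversal}) and (\ref{lem:trace}) this kernel is $k$. The claim follows by induction.
\end{proof}

\begin{exa}\label{exa:small}
Assume that $k$ is not algebraic over a finite field. Let $U$ be a $2$-dimensional vector space, and consider the trivial extensions
\[
T^{(0)}=k\ltimes U\qquad\text{and}\qquad T^{(1)}=k\ltimes\Sigma U .
\]
Choose $\alpha,\beta\in k$ with $\alpha+\beta=1$ such that $\alpha^i\beta^j$ is not a root of unity when $i,j\geq0$ and $i+j>0$. One can take $\alpha=\beta=1/2$ in characteristic zero. In positive characteristic, take $\alpha=t$ and $\beta=1-t$ with $t$ transcendental over the prime field.

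The endomorphism of $T^{(1)}$ with eigenvalues $\alpha,\beta$ on $\Sigma U$ is non-resonant and has Lefschetz number $1-\alpha-\beta=0$. The same is true of the endomorphism of $T^{(0)}$ with eigenvalues $-\alpha,-\beta$ on $U$. In the latter case one has
\[
C=k[x,y,u,v]/\big((x,y)^2+(u,v)^2\big)\qquad\text{and}\qquad\Delta=C/(x-u,\,y-v).
\]
By (\ref{thm:basic}) and duality, the last non-zero module $\Ext^i_C(\Delta,\Hom_k(N_n,k))$ is in degree $i=n$. Thus this monomial algebra of length $9$ does not satisfy the Auslander Condition.
\end{exa}

\section{Descent to local rings}
\label{sec:descent}

We now move the conclusion of (\ref{thm:basic}) from $T\otimes T$ to local rings. The following notion records what is needed. In this section the ring $\HH_0(A)$ is local for every DG algebra $A$.

\begin{dfn}\label{dfn:div}
A \emph{divergent system} over a DG algebra $A$ consists of a right DG module $M$ and left DG modules $N_1,N_2,\dots$ with the following properties.
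\begin{enumerate}
\item[(a)] The $\HH_0(A)$-modules $\HH(M)$ and $\HH(N_n)$ have finite length.
\item[(b)] There is an integer $a$ with $\sup N_n\le a$ for all $n$.
\item[(c)] The numbers $\sup(M\Lt AN_n)$ are finite and tend to $\infty$.
\end{enumerate}
\end{dfn}

By (\ref{dg}) the existence of a divergent system depends only on the quasiisomorphism class of $A$. Theorem (\ref{thm:basic}) provides one over $T\otimes T$, as an admissible module $L$ has $\sup L\le\sup T$.

\begin{pg}\textbf{Homotopy retracts.}\label{retract}
A finite local algebra $T$ is a \emph{homotopy retract} of a DG $k$-algebra $A$ if there are morphisms $T\to A\to T$ in the homotopy category of DG $k$-algebras whose composite is bijective in homology. In the standard model structure \cite{Ja} every DG algebra is fibrant. After replacing $A$ by a cofibrant model, one therefore has morphisms of DG algebras $T'\to A\to T$ whose composite is a quasiisomorphism; here $T'$ is a cofibrant model for $T$.
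\end{pg}

\begin{lem}\label{lem:retract}
Let $A$ and $B$ be DG $k$-algebras with finite dimensional homology. Assume that they have a common homotopy retract $T$, and that $T$ has a non-resonant endomorphism of Lefschetz number zero. Then $A\otimes B$ has a divergent system.
\end{lem}

\begin{proof}
We may assume that there are morphisms $T'\to A\to T$ and $T''\to B\to T$ whose composites are quasiisomorphisms. Let $\Delta$ and $N_n$ be the $T\otimes T$-modules from (\ref{thm:basic}). By restriction, regard $\Delta$ as a right DG module over $A\otimes T''$ and $N_n$ as a left DG module over $T'\otimes B$. Set
\[
\widetilde M=\Delta\Lt{A\otimes T''}(A\otimes B)\qquad\text{and}\qquad\widetilde N_n=(A\otimes B)\Lt{T'\otimes B}N_n .
\]
As complexes, one has $\widetilde M\simeq\Delta\Lt{T''}B\simeq B$ and $\widetilde N_n\simeq A\Lt{T'}N_n$. Since $N_n$ is admissible, $\widetilde N_n$ is quasiisomorphic to a finite direct sum of complexes $\Sigma^jA$ with $j\le0$. This gives (a) and (b) in (\ref{dfn:div}).

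As a bimodule over $A\otimes T''$ and $T'\otimes B$, the algebra $A\otimes B$ is quasiisomorphic to $(A\otimes T'')\Lt{T'\otimes T''}(T'\otimes B)$. This explains the second isomorphism in the chain
\begin{align*}
\widetilde M\Lt{A\otimes B}\widetilde N_n&\simeq\Delta\Lt{A\otimes T''}(A\otimes B)\Lt{T'\otimes B}N_n\\
&\simeq\Delta\Lt{T'\otimes T''}N_n\simeq\Delta\Lt{T\otimes T}N_n .
\end{align*}
The last one holds because $T'\otimes T''\to T\otimes T$ is a quasiisomorphism. Now (c) follows from (\ref{thm:basic}).
\end{proof}

\begin{lem}\label{lem:koszul}
Let $P$ be a local ring and $\ba=a_1,\dots,a_e$ a list of elements in the maximal ideal of $\Phat$. If $K^{\Phat}(\ba)$ has a divergent system, then so does $P$.
\end{lem}

\begin{proof}
Set $K=K^{\Phat}(\ba)$, and let $M$ and $N$ be DG $K$-modules with homology of finite length such that $s=\sup(M\Lt KN)$ is finite. It suffices to show that $\sup(M\Lt PN)=s+e$.

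The map $M\otimes_P\Phat\to M$ is a quasiisomorphism, because $\Phat$ is flat and $\HH(M)$ has finite length. Hence one has
\[
M\Lt PN\simeq M\Lt{\Phat}N\simeq(M\otimes_{\Phat}K)\Lt KN .
\]
Let $\xi_1,\dots,\xi_e$ be the exterior generators of $K$. The algebra $K\otimes_{\Phat}K$ is the exterior algebra over $K\otimes1$ on the cycles $\xi_i\otimes1-1\otimes\xi_i$. The powers of the ideal generated by these cycles form a filtration by DG bimodules. Its quotients are direct sums of $\binom ej$ copies of $\Sigma^jK$, for $0\le j\le e$, and it splits over $K\otimes1$. Applying $M\otimes_K-$ gives a filtration of $M\otimes_{\Phat}K$ whose quotients are direct sums of $\binom ej$ copies of $\Sigma^jM$.

Thus $M\Lt PN$ is built from one copy of $\Sigma^e(M\Lt KN)$ and from complexes whose homology lies in degrees less than $s+e$. The former is the smallest term of the filtration. The long exact sequences in homology now show that $\sup(M\Lt PN)=s+e$.
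\end{proof}

The Cohen--Macaulay property is needed to pass from complexes to modules.

\begin{lem}\label{lem:cm}
A Cohen--Macaulay local ring that has a divergent system does not satisfy the Auslander Condition.
\end{lem}

\begin{proof}
Let $P$ be the ring, $d$ its dimension, and $\bx$ a system of parameters. Let $M$, $N_n$, and $a$ be as in (\ref{dfn:div}). Set $b=\sup M$ and $t=a+d$. Fix $n$ such that $s_n=\sup(M\Lt PN_n)$ is greater than $b+t$.

Let $F\to N_n$ be a minimal free resolution, and set $L=\Coker(F_{t+1}\to F_t)$. The truncation $F_{\ge a}$ has homology only in degree $a$. So $L$ is a $d$th syzygy of a finitely generated module, and $\bx$ is regular on $L$ unless $L=0$. There is an exact triangle
\[
F_{<t}\longrightarrow F\longrightarrow\Sigma^tL\longrightarrow\Sigma F_{<t},
\]
and $\sup(M\otimes_PF_{<t})\le b+t-1$. It follows that $\sup(M\Lt PL)=s_n-t$; in particular, $L\neq0$. The module $X_n=L/\bx L$ has finite length and is quasiisomorphic to $K^P(\bx)\otimes_PL$. The top homology module of $M\Lt PL$ has finite length, so it has non-zero elements annihilated by $\bx$. Therefore one has
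\[
\sup(M\Lt PX_n)=s_n-t+d=s_n-a .
\]

Let $G\to M$ be a minimal free resolution, and set $M'=\Coker(G_{b+1}\to G_b)$. This module does not depend on $n$. For $i\ge1$ one has $\Tor_i^P(M',X_n)\cong\HH_{i+b}(M\Lt PX_n)$, so the last non-zero Tor is in degree $s_n-a-b$. Let $(-)^\vee$ denote Matlis duality. Then $X_n^\vee$ has finite length, and $\Ext^i_P(M',X_n^\vee)\cong\Tor_i^P(M',X_n)^\vee$. Thus the last non-zero module $\Ext^i_P(M',X_n^\vee)$ is in degree $s_n-a-b$, and these degrees are unbounded.
\end{proof}

\begin{thm}\label{thm:descent}
Let $P$ be a Cohen--Macaulay local ring, $\ba$ a list of elements in the maximal ideal of $\Phat$, and $T$ a finite local $k$-algebra. Assume that one of the following holds.
\begin{enumerate}
\item[(a)] The DG algebra $K^{\Phat}(\ba)$ is quasiisomorphic to $A\otimes B$, where $A$ and $B$ are DG $k$-algebras with finite dimensional homology. The algebra $T$ is a homotopy retract of both, and it has a non-resonant endomorphism of Lefschetz number zero.
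\item[(b)] The DG algebra $K^{\Phat}(\ba)$ is quasiisomorphic to $T\otimes T$. For some finite field extension $k\subseteq\ell$, the $\ell$-algebra $T\otimes\ell$ has a non-resonant endomorphism of Lefschetz number zero.
\end{enumerate}
Then $P$ does not satisfy the Auslander Condition.
\end{thm}

\begin{proof}
By (\ref{lem:koszul}) and (\ref{lem:cm}) it is enough to find a divergent system over $A\otimes B$ in case (a) and over $C=T\otimes T$ in case (b). Case (a) is (\ref{lem:retract}). In case (b), apply (\ref{thm:basic}) over $\ell$ to get modules $N_n$ over $C\otimes\ell$. They are finite dimensional $C$-modules. With $\Delta$ the diagonal $C$-module, one has
\[
\Delta\Lt CN_n\simeq(\Delta\otimes\ell)\Lt{C\otimes\ell}N_n ,
\]
so $\Delta$ and the $N_n$ form a divergent system over $C$.
\end{proof}

\section{Applications I: Products of two rings}
\label{sec:products}

In this section $k$ is not algebraic over a finite field, and $Q=k[[x_1,\dots,x_m]]$ has maximal ideal $\n$.

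\begin{pg}\textbf{Golod pairs.}\label{pair}
We say that an ideal $I\subseteq\n^2$ \emph{has a Golod pair} if it contains an ideal $I'$ such that $Q/I'$ is Golod and the image of $I'$ in $I/\n I$ has dimension at least $2$. This holds in each of the following cases.
\begin{enumerate}
\item[(a)] The ring $Q/I$ is Golod, and it is not a hypersurface. Take $I'=I$.
\item[(b)] Two members $f,g$ of a minimal generating set for $I$ have a common factor in $\n$. Take $I'=(f,g)$. Then $Q/I'$ has projective dimension $2$ and is not a complete intersection, so it is Golod by (\ref{koszul}). This case includes every monomial ideal that is not a complete intersection.
\item[(c)] The ideal $I$ is generated by the $t\times t$ minors of a generic matrix, and it is not a complete intersection. Then $t\ge2$ and, up to transposition, there is a $t\times(t+1)$ submatrix. Its maximal minors generate a perfect ideal $I'$ of height $2$, and $Q/I'$ is Golod by (\ref{koszul}).
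\end{enumerate}
The property is preserved when variables are adjoined to $Q$.
\end{pg}

\begin{lem}\label{lem:pair}
If $I$ has a Golod pair, then the algebra $T^{(1)}$ from \emph{(\ref{exa:small})} is a homotopy retract of $K^{Q/I}$.
\end{lem}

\begin{proof}
Let $I'$ be as in (\ref{pair}). The morphism $K^{Q/I'}\to K^{Q/I}$ induces the natural map $I'/\n I'\to I/\n I$ on $\HH_1$. Choose a $2$-dimensional subspace $U$ of $I'/\n I'$ on which this map is injective. By (\ref{koszul}) there are morphisms in the homotopy category
\[
T^{(1)}=k\ltimes\Sigma U\longrightarrow k\ltimes\HH_{\ge1}(K^{Q/I'})\simeq K^{Q/I'}\longrightarrow K^{Q/I},
\]
where the middle isomorphism may be chosen to be the identity in homology.

Let $X$ be a Tate resolution of $Q/I$ that begins with the Koszul complex on a minimal generating set for $I$. The DG algebra $k\otimes_QX$ is $k$ in degree $0$ and $I/\n I$ in degree $1$, and its differential vanishes in degrees $\le2$. Dividing out the part of degree $\ge2$, and then projecting onto the image of $U$, gives morphisms
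\[
K^{Q/I}\simeq k\otimes_QX\longrightarrow k\ltimes\Sigma(I/\n I)\longrightarrow T^{(1)} .
\]
The composite $T^{(1)}\to T^{(1)}$ is bijective in homology.
\end{proof}

In view of (\ref{transversal}) and (\ref{pair}), the next two results contain Theorem A.

\begin{thm}\label{thm:product}
Let $I$ and $J$ be transversal ideals in $Q$, and let $P$ be a local ring with $\Phat\cong Q/(I+J)$. If $I$ and $J$ both have a Golod pair, then $P$ does not satisfy the Auslander Condition.
\end{thm}

\begin{proof}
By (\ref{transversal}) the ring $P$ is Cohen--Macaulay, and $K^{\Phat}$ is quasiisomorphic to $K^{Q/I}\otimes K^{Q/J}$. By (\ref{lem:pair}) the algebra $T^{(1)}$ is a homotopy retract of both factors. Now apply (\ref{exa:small}) and (\ref{thm:descent})(a).
\end{proof}

\begin{cor}\label{cor:product}
Let $I$ and $J$ be transversal ideals such that $Q/I$ and $Q/J$ are Golod, and let $P$ be a local ring with $\Phat\cong Q/(I+J)$. The following are equivalent.
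\begin{enumerate}
\item[(i)] $P$ satisfies the Auslander Condition.
\item[(ii)] $P$ satisfies the Uniform Auslander Condition.
\item[(iii)] $I$ or $J$ is principal.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by (\ref{thm:product}). If, say, $J=(f)$, then $f$ is zero or regular on the Golod ring $Q/I$. Now (ii) follows from (\ref{AC}).
\end{proof}

\begin{exa}\label{exa:natural}
Let $I$ and $J$ be perfect ideals of height $2$ in $Q$, each needing at least three generators. If $I+J$ has height $4$, then $Q/(I+J)$ does not satisfy the Auslander Condition. In particular, the condition fails at the origin for the following rings.
\begin{enumerate}
\item[(a)] The tensor square of $k[x,y,z]/(xy,xz,yz)$. This is the Stanley--Reisner ring of the complete bipartite graph $K_{3,3}$.
\item[(b)] The tensor square of $k[s^3,s^2t,st^2,t^3]$. This is a normal toric ring. For $k=\mathbb C$ it is the ring of invariants of $\mathbb Z/3\times\mathbb Z/3$ acting linearly on $\mathbb C^4$.
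\end{enumerate}
\end{exa}

We turn to Gorenstein rings, where the construction of Section~\ref{sec:graphs} has a precise description in terms of Tate homology. For the basic properties of the latter, see \cite[\S6]{Bu}.

\begin{prp}\label{prp:tate}
Let $T$ be an artinian Gorenstein local $k$-algebra and $\sigma$ a non-resonant endomorphism. With $C$, $\Delta$, and $\Gamma$ as in Section~\ref{sec:graphs}, one has
\[
\tTor{}^C_i(\Delta,\Gamma)\cong
\begin{cases}k&\text{if $\Lambda(\sigma)=0$ and $i\in\{0,-1\}$,}\\0&\text{otherwise.}\end{cases}
\]
\end{prp}

\begin{proof}
The ring $C$ is Gorenstein, so $(-)^*=\Hom_C(-,C)$ is Matlis duality. The modules $\Delta$ and $\Gamma$ are Gorenstein quotient rings of $C$, so they are self-dual. Hence $\Ext^j_C(\Delta^*,\Gamma)$ is dual to $\Tor_j^C(\Delta,\Gamma)$. Tate homology is $\Tor_i^C(\Delta,\Gamma)$ for $i\ge1$ and $\Ext_C^{-i-1}(\Delta^*,\Gamma)$ for $i\le-2$, and these modules vanish by (\ref{prp:transversal}). In the exact sequence
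\[
0\to\tTor{}^C_0(\Delta,\Gamma)\to\Delta\otimes_C\Gamma\to\Hom_C(\Delta^*,\Gamma)\to\tTor{}^C_{-1}(\Delta,\Gamma)\to0
\]
the two middle terms are isomorphic to $k$, so the outer terms have the same dimension. The module $E(\Gamma)$ is free, so $\tTor{}^C_0(\Delta,\Gamma)$ is the kernel of $\Delta\otimes_C\iota$. Now apply (\ref{lem:trace}).
\end{proof}

\begin{thm}\label{thm:AB}
Set $S=k[x,y]/(x,y)^2$ and $R=S\ltimes\Hom_k(S,k)$. Then $R$ is an artinian AB ring, and the Gorenstein ring $R\otimes R$ does not satisfy the Auslander Condition.
\end{thm}

\begin{proof}
The ring $R$ is Gorenstein with Hilbert series $1+4t+t^2$, so it is AB by (\ref{AC}). Let $\sigma$ be the composite of the projection $R\to S$, the endomorphism of $S=T^{(0)}$ from (\ref{exa:small}), and the inclusion $S\to R$. The eigenvalues of $\sigma$ on the maximal ideal are $-\alpha$, $-\beta$, and $0$. So $\sigma$ is non-resonant with $\Lambda(\sigma)=0$. Apply (\ref{thm:descent})(b) with $T=R$, $\ell=k$, and $\ba$ empty.
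\end{proof}

\section{Applications II: Squares and complete intersections}
\label{sec:squares}

In this section $k$ has characteristic zero. A \emph{positively graded algebra} is a finitely generated commutative $k$-algebra $R$ with a grading by non-negative integers whose part of degree zero is $k$. This grading is unrelated to the homological one. The Hilbert series $H_R(t)$ is regarded as a rational function of a complex variable. We write $\widehat R$ for the completion at the irrelevant maximal ideal.

The next result contains Theorem C.

\begin{thm}\label{thm:hilb}
Let $R$ be a positively graded Cohen--Macaulay algebra, and let $P$ be a local ring with $\Phat\cong\widehat R\cten\widehat R$. If $H_R(t)$ has a zero that is not a root of unity, then $P$ does not satisfy the Auslander Condition.
\end{thm}

\begin{proof}
Let $\bx$ be a homogeneous system of parameters for $R$, of degrees $d_1,\dots,d_r$. Set $T=R/(\bx)$, placed in homological degree $0$. The list $\ba=(\bx\otimes1,\,1\otimes\bx)$ is a regular system of parameters in the sense that it is both a system of parameters for $\Phat$ and a regular sequence. So $P$ is Cohen--Macaulay, and $K^{\Phat}(\ba)$ is quasiisomorphic to $T\otimes T$.

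The polynomial $H_T(t)=H_R(t)\prod_i(1-t^{d_i})$ has integer coefficients and constant term $1$. By hypothesis it has an irreducible factor over $\mathbb Q$ whose roots are not roots of unity. Let $\ell$ be a finite extension of $k$ that contains a root $c$ of this factor. Let $\sigma$ be the automorphism of $T\otimes\ell$ that multiplies forms of degree $j$ by $c^j$. It is non-resonant, and $\Lambda(\sigma)=H_T(c)=0$. Apply (\ref{thm:descent})(b).
\end{proof}

Hilbert series whose zeros are all roots of unity are studied by Borz\`\i{} and D'Al\`\i{} \cite{BD}, who show that a Koszul algebra with such a series is a complete intersection. We need two other facts of this kind; the first one comes from a theorem of Stanley.

\begin{cor}\label{cor:domain}
Let $R$ be a positively graded Cohen--Macaulay domain. If $\widehat R\cten\widehat R$ satisfies the Auslander Condition, then $R$ is Gorenstein.
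\end{cor}

\begin{proof}
By (\ref{thm:hilb}) all zeros of $H_R(t)$ are roots of unity, and so are its poles. Hence $H_R(1/t)=\pm t^jH_R(t)$ for some integer $j$. By \cite[thm.~4.4]{St}, a Cohen--Macaulay graded domain with this property is Gorenstein.
\end{proof}

\begin{thm}\label{thm:ci}
Let $R=Q/I$ be Cohen--Macaulay, where $Q=k[[x_1,\dots,x_m]]$ and $I\subseteq\n^2$. Assume that one of the following holds.
\begin{enumerate}
\item[(a)] The ideal $I$ is generated by forms of one degree $d$.
\item[(b)] The Koszul complex $K^R$ is formal.
\end{enumerate}
For a local ring $P$ with $\Phat\cong R\cten R$, the following are equivalent.
\begin{enumerate}
\item[(i)] $P$ satisfies the Auslander Condition.
\item[(ii)] $P$ satisfies the Uniform Auslander Condition.
\item[(iii)] $R$ is a complete intersection.
\end{enumerate}
\end{thm}

\begin{proof}
If $R$ is a complete intersection, then so is $P$, and (ii) holds by (\ref{AC}). Clearly (ii) implies (i). Let $g$ be the height of $I$ and $\mu$ its minimal number of generators. We assume $\mu>g$ and show that (i) fails.

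(a) Let $R'$ be the graded algebra defined by the forms, and write $H_{R'}(t)=\kappa(t)/(1-t)^m$. As $k$ is infinite, the defining ideal contains a regular sequence of $g$ forms of degree $d$. Choose a linear system of parameters for the complete intersection that they define. It is also a regular sequence on $R'$, and the quotient $T$ of $R'$ vanishes in degrees greater than $g(d-1)$. Since $\kappa(t)=H_T(t)(1-t)^g$, the degree $r$ of $\kappa$ is at most $gd$.

Write $\kappa(t)=\prod_{j=1}^r(1-\gamma_jt)$. One has $\kappa(t)\equiv1-\mu t^d$ modulo $t^{d+1}$. Comparing the coefficients of $t^d$ in $\log\kappa(t)$ gives
\[
\sum_{j=1}^r\gamma_j^d=\mu d>gd\ge r .
\]
So some $\gamma_j$ has absolute value greater than $1$. Then $1/\gamma_j$ is a zero of $H_{R'}(t)$ that is not a root of unity, and (\ref{thm:hilb}) applies.

(b) Set $T=\HH(K^R)$. This is a finite local algebra with $T_0=k$, and $K^{\Phat}$ is quasiisomorphic to $T\otimes T$ by (\ref{transversal}). As $R$ is Cohen--Macaulay, the polynomial
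\[
\lambda(t)=\sum_i(-1)^i(\dim_kT_i)\,t^i=1-\mu t+\cdots
\]
has degree $g$. Write $\lambda(t)=\prod_{j=1}^g(1-\gamma_jt)$. Then $\sum_j\gamma_j=\mu>g$, so $\lambda$ has a root that is not a root of unity. Let $\ell$ be a finite extension of $k$ that contains such a root $c$. The automorphism of $T\otimes\ell$ that acts as $c^i$ in homological degree $i$ is non-resonant and has Lefschetz number $\lambda(c)=0$. Apply (\ref{thm:descent})(b).
\end{proof}

\begin{rmk}
No grading is required in (\ref{thm:ci})(b). By (\ref{koszul}), the hypothesis holds for Golod rings and for rings whose minimal $Q$-free resolution is a DG algebra. The latter class includes all Cohen--Macaulay rings of codimension at most $3$, by \cite{BE}, and all Gorenstein rings of codimension $4$, by \cite{KM}.
\end{rmk}

\begin{rmk}\label{rmk:open}
We do not know whether the conclusion of (\ref{thm:ci}) holds for every Cohen--Macaulay local algebra. The method needs endomorphisms with non-trivial eigenvalues, and an ungraded ring may have none. It gives nothing over a finite field, where a non-resonant endomorphism is nilpotent on $\ft$ and has Lefschetz number $1$. Finally, (\ref{lem:retract}) and (\ref{lem:koszul}) produce divergent systems over rings that are not Cohen--Macaulay, but for such rings we do not know how to replace the complexes by modules as in (\ref{lem:cm}).
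\end{rmk}

\end{document}
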